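\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[On flag-transitive affine planes]{On the orders of the non-Desarguesian flag-transitive affine planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B05; 05B25; 20B25; 51E15; 11T06}

\begin{abstract}
We prove that a flag-transitive affine plane of order $2^{n}$ is Desarguesian whenever $n$ is a power of $2$. No assumption is made on the kernel or on the group. This settles the existence problem for non-Desarguesian flag-transitive affine planes in every finite order: there is one of order $k$ precisely when $k$ is a prime power which is not a prime, not $8$, and not of the form $2^{2^{i}}$.
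\end{abstract}

\maketitle

\section{Introduction and Main Result}

An \emph{affine plane} of order $k$ is a $2$-$(k^{2},k,1)$ design $\mathcal{D}$. Thus it has $k^{2}$ points, its lines have $k$ points each, and two distinct points lie on exactly one line. It is \emph{Desarguesian} if it is isomorphic to $AG_{2}(k)$. An incident point-line pair is a \emph{flag}, and $\mathcal{D}$ is \emph{flag-transitive} if some group $G\leq \mathrm{Aut}(\mathcal{D})$ has a single orbit on flags.

Wagner \cite{Wa} proved in 1965 that such a plane is a translation plane and that $G$ contains the translations. In particular, $k$ is a prime power. By the classification of the flag-transitive linear spaces \cite{BDDKLS,Lie}, either $G\leq A\Gamma L_{1}(k^{2})$, or $\mathcal{D}$ is Desarguesian, a L\"{u}neburg plane of order $2^{4e+2}$ with $e\geq 1$, the nearfield plane of order $9$, or the Hering plane of order $27$. Montinaro and Francot \cite{MF} and Montinaro \cite{Mo1,Mo2} extended the classification to the $2$-$(k^{2},k,\lambda)$ designs with $\lambda\mid k$. Again the subgroups of $A\Gamma L_{1}(k^{2})$ are left aside.

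This one-dimensional case, whose study goes back to Foulser \cite{Fo}, contains most of the known planes. There are non-Desarguesian flag-transitive planes of order $p^{n}$ for all odd primes $p$ and all $n>1$ (see Baker and Ebert \cite{BE} and Suetake \cite{Su}). Kantor \cite{Ka} and Kantor and Williams \cite{KW} constructed such planes of order $s^{t}$, whenever $s$ is a power of $2$, $t>1$ is odd and $s^{t}>8$. Since the plane of order $8$ is unique, existence was in doubt exactly for the orders $2^{n}$ with $n$ a power of $2$. Feng \cite{Fe} related the planes of even order to permutation polynomials and quadratic forms, and treated those of dimension at most four over their kernel. Here arbitrary dimensions and arbitrary kernels, including $\F_{2}$, are allowed.

\begin{theorem}\label{main}
If $n$ is a power of $2$, then every flag-transitive affine plane of order $2^{n}$ is Desarguesian. Consequently, a non-Desarguesian flag-transitive affine plane of order $k$ exists if and only if $k=p^{n}$, with $p$ prime, and one of the following holds:
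\begin{enumerate}
\item $p$ is odd and $n>1$.
\item $p=2$, $n\neq 3$ and $n$ is not a power of $2$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} is deduced from the following statement, whose proof uses no group theory.

\begin{theorem}\label{form}
Let $q=2^{n}$, with $n$ a power of $2$, and let $Q$ be a quadratic form on $V=\F_{q}^{2}$ with nondegenerate polar form. If $W$ is an additive subgroup of $V$ which $Q$ maps bijectively onto $\F_{q}$, then $W$ is an $\F_{q}$-subspace of $V$.
\end{theorem}

The planes correspond to an anisotropic $Q$. The choice $Q(x,y)=xy$ shows that, over these fields, $xL(x)$ with $L$ additive is a permutation only if $L(x)=cx$. We do not classify the planes of the orders listed in (1) and (2).

The passage from planes to quadratic forms is Feng's \cite{Fe}. Our main tools are Lov\'{a}sz's matroid parity theorem \cite{Lo1,Lo2} and the counting of zeros of auxiliary polynomials, in the spirit of R\'{e}dei and Stepanov.

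\section{Preliminary Reductions}

Both theorems are trivial for $n=1$. From now on $n\geq 2$ is a power of $2$, $q=2^{n}$, $\F=\F_{q}$, and $\Omega$ is an algebraic closure of $\F$. We write $\Tr$ for the absolute trace of $\F$, $\tau$ for the map $x\mapsto x^{2}$, and $\wp(x)=x^{2}+x$.

We often use Moore's determinant \cite[Lemma 3.51]{LN}. On an $\F_{2}$-subspace $S$ of dimension $s$ of a field of characteristic $2$, any $s$ consecutive powers of $\tau$ are linearly independent. Moreover, the determinant of $1,\tau,\dots,\tau^{s-1}$ on a basis of $S$ is the product of the nonzero elements of $S$.

\begin{lemma}\label{field}
The following hold:
\begin{enumerate}
\item If $0\neq\varphi\in\F_{2}[\tau]$ has degree less than $n$, then $\Tr$ vanishes on the kernel of $\varphi$ in $\F$.
\item If $\varphi\in\F_{2}[\tau]$ maps $1$ to $1$, then $\varphi$ is bijective on $\F$.
\item An odd power of $\tau$ fixes no element of $\F\setminus\F_{2}$.
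\end{enumerate}
\end{lemma}

\begin{proof}
The minimal polynomial of $\tau$ on $\F$ is $(X+1)^{n}$, and $\Tr=(\tau+1)^{n-1}$. This gives (1) and (2). Finally, (3) holds since $n$ has no odd divisor greater than $1$.
\end{proof}

\begin{lemma}\label{plane}
Theorem \ref{form} implies that every flag-transitive affine plane of order $q$ is Desarguesian.
\end{lemma}

\begin{proof}
By the results quoted in the introduction, we may assume that the points are the elements of $\F_{q^{2}}$, and that the $q+1$ lines through $0$ are additive subgroups permuted transitively by $G_{0}\leq\Gamma L_{1}(q^{2})$. The normal subgroup $G_{0}\cap\F_{q^{2}}^{\ast}$ has index dividing $2n$, and $q+1$ is odd, so it is transitive on these lines. As $\gcd(q-1,q+1)=1$, the group of the elements of norm $1$ permutes them regularly. Hence the norm $Q(x)=x^{q+1}$ is injective on each of them. By Theorem \ref{form} they are $\F$-subspaces.
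\end{proof}

The next lemma is Lov\'{a}sz's theorem \cite{Lo1,Lo2} in the form we need.

\begin{lemma}\label{lovasz}
Let $V_{i}$, $i\in I$, be finitely many planes over $\Omega$ with nondegenerate alternating forms $B_{i}$, and let $X$ be a subspace of $\bigoplus V_{i}$. Let $\pi_{C}$ be the projection onto $\bigoplus_{i\in C}V_{i}$. If the $x_{i}$ are indeterminates, then the rank of $B_{x}=\sum x_{i}B_{i}$ on $X\otimes\Omega(x)$ is twice the minimum of
\begin{equation}\label{cost}
\dim X/X_{0}+\sum_{C\in\mathcal{P}}\left\lfloor \tfrac{1}{2}\dim\pi_{C}X_{0}\right\rfloor
\end{equation}
over all subspaces $X_{0}$ of $X$ and all partitions $\mathcal{P}$ of $I$.
\end{lemma}

In the rest of this section $V$, $Q$ and $W$ are as in Theorem \ref{form}, and $B$ is the polar form of $Q$. The bijectivity of $Q$ on $W$ yields
\begin{equation}\label{balanced}
\sum_{w\in W}(-1)^{\Tr(aQ(w))}=0\qquad(a\in\F^{\ast}).
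\end{equation}

\begin{lemma}\label{heavy}
Some $1$-dimensional $\F$-subspace of $V$ meets $W$ in an $\F_{2}$-subspace of dimension greater than $n/2$.
\end{lemma}

\begin{proof}
We have $V\otimes_{\F_{2}}\Omega=\bigoplus_{i\in\mathbb{Z}/n}V_{i}$, and $\Tr(aB)$ extends to $\sum a^{2^{i}}B_{i}$. Put $X=W\otimes\Omega$. By (\ref{balanced}), each $\Tr(aB)$ is degenerate on $W$. The Pfaffian of $B_{x}$ on $X$ is multilinear in $x_{0},\dots,x_{n-1}$. The substitution $x_{i}=a^{2^{i}}$ turns it, without cancellation, into a polynomial of degree less than $q$ vanishing on $\F$. So the Pfaffian is zero, and the radical $R$ of $B_{x}$ on $X$ has dimension $\delta>0$. The Frobenius map of $\Omega$, combined with $x_{i}\mapsto x_{i+1}$, permutes the $V_{i}$ cyclically and preserves $R$. Hence $\pi_{i}R\neq 0$ for every $i$.

Among the pairs minimizing (\ref{cost}), choose one with $\dim X_{0}$ minimal, and then with $e=|\mathcal{P}|$ minimal. Put
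\[
X_{C}=\pi_{C}X_{0},\quad d_{C}=\dim X_{C},\quad \tilde{X}=\bigoplus X_{C},\quad c=\dim\tilde{X}/X_{0},\quad c'=\dim X/X_{0}.
\]
The ranks of $B_{x}$ satisfy
\[
\rk X\leq 2c'+\rk X_{0}\leq 2c'+\rk\tilde{X}\leq 2c'+2\sum\lfloor d_{C}/2\rfloor ,
\]
and equality holds throughout. So the radicals $R_{0}$ of $X_{0}$ and $\tilde{R}$ of $\tilde{X}$ satisfy $R\leq R_{0}\leq\tilde{R}$, with successive codimensions $c'$ and $c$. As $\pi_{C}R\neq0$, each $d_{C}$ is odd, and the radical of $X_{C}$ is spanned by one vector $r_{C}$. We take $r_{C}$ homogeneous in the $x_{i}$, $i\in C$. Thus
\begin{equation}\label{classes}
e=\delta+c+c'.
\end{equation}
The vector $r_{C}$ lies in no hyperplane $H$ of $X_{C}$ defined over $\Omega$. Otherwise $\rk H\leq d_{C}-3$, and Lemma \ref{lovasz} applied to $H$ would give a minimizing pair with smaller $X_{0}$.

We use the following remark twice. Suppose that some vectors $u_{C}$ depend only on the variables indexed by $C$, and that each lies in the span of the others. Then their span is independent of every variable, so it is defined over $\Omega$.

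First, let $f$ be a linear form on $\tilde{X}$, defined over $\Omega$ and vanishing on $R$. The space of relations among the vectors
\[
u_{C}=\big(f(r_{C}),\,r_{C}+X_{0},\,B_{x}(r_{C},\cdot)\big)\in\big(\Omega\oplus\tilde{X}/X_{0}\oplus(X/X_{0})^{\ast}\big)\otimes\Omega(x)
\]
is $R$, also when the first coordinate is omitted. By the remark and (\ref{classes}), their span is the graph of a linear form defined over $\Omega$. So $f(r_{C})=f_{1}(r_{C})+B_{x}(r_{C},w)$ for all $C$, where $w\in X$ and $f_{1}\in(\tilde{X}/X_{0})^{\ast}$. Comparing degrees gives $f(r_{C})=f_{1}(r_{C})$, whence $f=f_{1}$. Therefore $X_{0}$ is the smallest subspace defined over $\Omega$ which contains $R$.

Next, fix a class of $\mathcal{P}$, and let $\mathcal{C}$ consist of the classes whose projections have the same kernel on $R_{0}$ as this one. That kernel is the space of relations among the vectors $r_{C}+X_{0}$, $C\notin\mathcal{C}$, and it involves each of them. By the remark, these vectors span the image of $\bigoplus_{C\notin\mathcal{C}}X_{C}$ in $\tilde{X}/X_{0}$, which therefore has dimension $c+1-|\mathcal{C}|$. Hence the projection of $X_{0}$ into $\bigoplus_{C\in\mathcal{C}}X_{C}$ has codimension $|\mathcal{C}|-1$. So merging the classes in $\mathcal{C}$ does not change (\ref{cost}), and $|\mathcal{C}|=1$.

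Thus $R$ determines $X_{0}$ and $\mathcal{P}$, and both are invariant under the Frobenius map. So $X_{0}=W_{0}\otimes\Omega$ for some $W_{0}\leq W$, the classes are the residue classes modulo a divisor $e$ of $n$, and all the $d_{C}$ equal an odd number $d$. Now $ed-n=c-c'$ is divisible by $e$, so it is zero by (\ref{classes}). As $n$ is a power of $2$, we get $d=1$, $e=n$ and $c'<n/2$. Since $d=1$, the $\F$-span of $W_{0}$ is $1$-dimensional.
\end{proof}

\begin{theorem}\label{pair}
If $W$ is not an $\F$-subspace, then there are $\F_{2}$-subspaces $Y,Z$ of $\F$, both of dimension $\kappa$ with $2\leq\kappa\leq n/2-1$, such that the following hold:
\begin{enumerate}
\item The pairing $T(y,z)=\Tr(yz)$ is nondegenerate on $Y\times Z$.
\item For each $b\in\F$, the equation $z+b^{2}y=b$ has an even number of solutions $(y,z)\in Y\times Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\F w_{0}$ be given by Lemma \ref{heavy}, with $w_0$ scaled so that $Q(w_{0})=1$. Write $W\cap\F w_{0}=Sw_{0}$, where $S$ has codimension $\kappa$ in $\F$ and $1\leq\kappa<n/2$. Let $Y=B(w_{0},W)$, and let $Z$ be the orthogonal space of $S$ for the trace form. If $y=B(w_{0},w)$, then
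\[
Q(xw_{0}+w)=x^{2}+xy+Q(w).
\]
Taking $x=y$, we see from the injectivity of $Q$ that $Y\cap S=0$. This is (1). The coset $Sw_{0}+w$ contributes $\pm|S|$ to (\ref{balanced}), with $a=b^{2}$, if $b+b^{2}y\in Z$, and $0$ otherwise. This proves (2) for $b\neq0$, and $b=0$ is clear. If $Y=\{0,y\}$ and $Z=\{0,z\}$, then (2) with $b=z$ gives $yz=1$. This contradicts (1), since $n$ is even.
\end{proof}

\section{Proof of Theorem \protect\ref{main}}

Throughout this section $Y$ and $Z$ are as in Theorem \ref{pair}, and we seek a contradiction. The hypotheses are symmetric in $Y$ and $Z$, by $b\mapsto 1/b$. We attach to $Y\times Z$ polynomials $E_{k}$ having many zeros, and a sequence of rational functions $g_{k}$. Counting zeros first shows that there are points of weight one and of weight two, in the sense defined below. It then shows that the Wronskians of the $E_{k}$ vanish. This imposes two recurrences on the $g_{k}$, which turn out to be incompatible.

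Put $A=Y\times Z$ and $N=2\kappa-2$. For $\beta\in\F$ let $A(\beta)=\{(y,z)\in A:z=\beta y\}$, and let $A(\infty)=0\times Z$. The \emph{weight} of the point $\beta$ is $\dim A(\beta)$, and $m(\beta)=|A(\beta)|$. A point is \emph{light} if its weight is $1$, and \emph{heavy} if its weight is greater. The points $0$ and $\infty$ have weight $\kappa$. Let $n_{1}$ be the number of light points.

Call $\beta=b^{2}\in\F$ \emph{attained} if $z+\beta y=b$ has a solution in $A$. There are then $m(\beta)$ solutions, and so $m(\beta)\geq2$. The polynomial $yX^{2}+X+z$ is separable. It splits in $\F$ if $T(y,z)=0$, and has no root in $\F$ otherwise. Hence each $y\in Y$ occurs in exactly $2^{\kappa}$ solutions $(y,z,b)$, and
\begin{equation}\label{mass}
\sum_{\beta}\big(m(\beta)-1\big)=4^{\kappa}-1,\qquad\sum_{\beta\text{ attained}}m(\beta)=4^{\kappa}.
\end{equation}
By Theorem \ref{pair}(2), the product of the split polynomials is a square. Its logarithmic derivative gives
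\begin{equation}\label{logder}
\sum_{(y,z)\in A}\frac{1+T(y,z)}{yX^{2}+X+z}=0 .
\end{equation}

\begin{lemma}\label{attained}
Every light point is attained. In particular, $n_{1}<4^{\kappa}/2$.
\end{lemma}

\begin{proof}
Let $\beta=b^{2}$ and $A(\beta)=\{0,(y',z')\}$. If $\beta$ is not attained, we may put $X=b$ in (\ref{logder}). Summing first over the cosets of $A(\beta)$, we get $\sum 1/u=0$, where $u$ runs over the elements of $b+Z+\beta Y$ with $\Tr(y'u)=1$. By Theorem \ref{pair}(1), these form a nonempty affine subspace. The polynomial having them as its roots has a nonzero constant derivative, so the sum is nonzero, a contradiction. The bound follows from (\ref{mass}), since $0$ is attained as well.
\end{proof}

Let $\bar{A}=A\otimes_{\F_{2}}\Omega$. For $k\in\mathbb{Z}/n$, let $y_{k}$ and $z_{k}$ be the linear forms on $\bar{A}$ extending $y^{2^{k}}$ and $z^{2^{k}}$. Let $\omega_{k}=y_{k}z_{k}$, with polar form $B_{k}$. Thus $T=\sum\omega_{k}$. A subspace is \emph{isotropic} if all the $B_{k}$ vanish on it. Denote by $[\varphi_{1},\dots,\varphi_{2\kappa}]$ the determinant of $2\kappa$ linear forms on a basis of $A$.

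Take indeterminates $x_{0},x_{1},\dots$ and put $r_{j}=z_{j}+x_{j}y_{j}$. Define a vector $v$ by $\varphi(v)=[\varphi,r_{0},\dots,r_{N}]$ for all $\varphi$, and put
\begin{gather*}
\xi_{k}=[y_{k},z_{k},r_{0},\dots,r_{N-1}],\qquad t_{kj}=[y_{k},z_{k},r_{0},\dots,\widehat{r_{j}},\dots,r_{N}],\\
E_{k}=\omega_{k}(v)+\sum_{j=0}^{N}x_{j}t_{kj}^{2}.
\end{gather*}
Cramer's rule and differentiation of $r_{i}(v)=0$ give
\begin{equation}\label{cramer}
B_{k}(v,\cdot)=\sum_{j=0}^{N}t_{kj}r_{j},\qquad\frac{\partial E_{k}}{\partial x_{j}}=t_{kj}\big(t_{kj}+y_{j}(v)\big).
\end{equation}

Unless we say that we argue \emph{formally}, we substitute $x_{j}=a^{2^{j}}$ and work over the rational function field $K=\Omega(a)$. A nonzero multilinear polynomial remains nonzero under this substitution. Put $K_{s}=\Omega(a^{2^{s}})$, and let $\partial_{s}$ be the derivation of $K_{s}$ with respect to $a^{2^{s}}$. We write $f'$ for $\partial_{0}f$.

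Let $\sigma=1\otimes\tau$ act on $A\otimes K$, and put $v_{i}=\sigma^{i}v$. By Moore's determinant,
\[
M=[r_{0},\dots,r_{N+1}]=\prod_{0\neq(y,z)\in A}(z+ay)\neq0 .
\]
So $v_{i}$ spans $\ker(r_{i},\dots,r_{N+i})$, the vectors $v_{0},\dots,v_{N+1}$ form a basis, and
\begin{equation}\label{basic}
r_{N+1}(v)=r_{0}(v_{1})=M,\quad t_{k0}=\xi_{k-1}^{2},\quad t_{00}=y_{0}(v),\quad E_{k}'=t_{k0}(t_{k0}+t_{00}).
\end{equation}

We regard a determinant involving the $r_{j}$, $j\in J$, as a binary form of degree $\sum_{J}2^{j}$. Thus $\xi_{k}$ has degree $4^{\kappa}/4-1$, and we assign to $E_{k}$ the degree $4^{\kappa}-2$. Interchanging $Y$ and $Z$ and inverting $a$ preserves the shape of these forms. So the bounds below in terms of the weight hold at $\infty$ too.

\begin{lemma}\label{orders}
Let $\beta$ have weight $w\geq1$, and put $m=2^{w}$. The following hold at $\beta$:
\begin{enumerate}
\item Consider a determinant formed by the $r_{j}$ with $j\in J$, by $s$ pairs $y_{k},z_{k}$, and by $s'$ other constant forms. Its order is at least the sum of the $w-s-s'$ smallest numbers $2^{j}$, $j\in J$.
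\item $\ord\xi_{k}\geq m/2-1$ and $\ord E_{k}\geq m-2$.
\item If $\beta$ is attained, then $\ord E_{k}\geq 3m/2-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varepsilon=a+\beta$. Extend a basis of $A(\beta)$ to one of $A$, and replace $z_{k}$ by $z_{k}+\beta^{2^{k}}y_{k}$ in each pair. On $A(\beta)$ these new forms vanish, and $r_{j}$ is divisible by $\varepsilon^{2^{j}}$. Laplace expansion gives (1), and (2) follows. In the same way $y_{k}(v)$ has order at least $m/2-1$, while $z_{k}(v)+\beta^{2^{k}}y_{k}(v)$ has order at least $m-1$. The order of $t_{kj}$ is at least $m/2-1$ and at least $m-1-2^{j}$.

Let $u\in A$ be a solution for $\beta=b^{2}$. Then $r_{j}(u)^{2}\equiv a^{2^{j}}$ modulo $\varepsilon^{2^{j}}$, and $B_{k}(v,u)\equiv b^{2^{k}}y_{k}(v)$ modulo $\varepsilon^{m-1}$. So, modulo $\varepsilon^{3m/2-2}$, equation (\ref{cramer}) gives
\[
\sum_{j}a^{2^{j}}t_{kj}^{2}\equiv B_{k}(v,u)^{2}\equiv\beta^{2^{k}}y_{k}(v)^{2}\equiv\omega_{k}(v).\qedhere
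\]
\end{proof}

\begin{lemma}\label{sumE}
$\sum_{k}E_{k}=0$.
\end{lemma}

\begin{proof}
Let $d_{0},\dots,d_{N+1}$ be the basis dual to $r_{0},\dots,r_{N+1}$. So $d_{0}=v_{1}/M$ and $d_{N+1}=v/M$. Put $d(X)=\sum X^{2^{j}}d_{j}$ and $\Lambda(X)=\prod_{u\in A}(X+r_{0}(u))$. The derivative of $\Lambda$ with respect to $X$ is $M$. The polynomial
\[
P(X)=1+T(d(X))+T(d_{N+1})\Lambda(X)
\]
has smaller degree than $\Lambda$, and it takes the value $1+T(u)$ at $r_{0}(u)$. By Lagrange interpolation and (\ref{logder}), $P(\sqrt{a})=0$. As $\sqrt{a}$ is inseparable over $K$, it is a multiple root of $P$. The vanishing of $dP/dX$ there reads $\sum_{k}B_{k}(v_{1},d(\sqrt{a}))=T(v)$. Since $B_{k+1}(v_{1},\cdot)=\sum_{j}t_{kj}^{2}r_{j+1}$, the left side is $\sum_{k,j}a^{2^{j}}t_{kj}^{2}$.
\end{proof}

\begin{lemma}\label{light}
There is a light point, and $y_{k}(v)\neq0$ for every $k$. Moreover, $n_{1}>4^{\kappa}/4$, and there are fewer than $4^{\kappa}/4$ heavy points.
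\end{lemma}

\begin{proof}
Suppose that there is no light point. We have $m-1\leq3(m/2-1)$ for $m\geq4$. By (\ref{mass}) and Lemma \ref{orders}, $\xi_{k}$ has at least $(4^{\kappa}-1)/3$ zeros and $E_{k}$ has at least $2(4^{\kappa}-1)/3+4^{\kappa}/2$ zeros. Hence $\xi_{k}=E_{k}=0$ for all $k$.

For a finite set $S$ of integers put
\[
\phi(S)=\dim\langle y_{j}:j\in S\rangle+\dim\langle z_{j}:j\in S\rangle-|S|.
\]
This function is submodular and invariant under translations. By Laplace expansion and the matroid union theorem \cite[Section 11.3]{Ox}, the $r_{j}$, $j\in I$, are independent if and only if $\phi\geq0$ on all subsets of $I$. Applying this with an index $i\in I$ repeated, we see that they remain independent together with $y_{i}$ if and only if, in addition, $\phi(S)\geq1$ whenever $i\in S\subseteq I$.

Thus $\phi\geq0$ on the subsets of $[0,N+1]$. As $y_{0}(v)=\xi_{-1}^{2}=0$, it vanishes on a nonempty subset of $[0,N]$. Take a minimal such set, and translate it to a set $C$ with largest element $k=N+1$. Both $C$ and $C-1$ lie in $[0,N+1]$. So $C\cap(C-1)=\emptyset$ by submodularity and minimality.

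The forms $y_{j},z_{j}$, $j\in C$, define a quotient $\bar{A}_{C}$ of $\bar{A}$ of dimension $|C|$. Let $u$, $\tilde{t}_{j}$ and $\tilde{E}$ be the analogues of $v$, $t_{kj}$ and $E_{k}$ for this quotient and the forms $r_{j}$, $j\in I=C\setminus\{k\}$. By the minimality of $C$, we have $y_{j}(u)\neq0$ for $j\in I$. The image of $v$ is $cu$, where $c\neq0$ because $r_{k}(v)=M$. By (\ref{cramer}), $E_{k}=c^{2}\tilde{E}$, so $\tilde{E}=0$.

Formally, $\tilde{E}$ has degree at most $2$ in each variable, and no two indices in $I$ are consecutive. So the substitution merges no monomials, and $\tilde{E}=0$ formally. By (\ref{cramer}), each $\tilde{t}_{j}$ is $0$ or $y_{j}(u)$. Let $J$ be the set of indices of the second kind. Evaluating $B_{k}(u,\cdot)=\sum_{J}y_{j}(u)r_{j}$ at the $Y$-component of $u$ gives $\omega_{k}(u)=\sum_{J}\omega_{j}(u)$ formally. Since $x_{j}=z_{j}(u)/y_{j}(u)$, the multiples of the vectors $u(x)$ are dense in $\bar{A}_{C}$. Hence $\tau^{k}+\sum_{J}\tau^{j}$ annihilates all the products $yz$. By Lemma \ref{field}(1), $T=0$, a contradiction.

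At a light point $\beta$ the forms $r_{0},\dots,r_{N}$ are independent, as $\dim(Z+\beta Y)=N+1$. So $v$ specializes to a nonzero multiple of the nonzero vector of $A(\beta)$. Thus $y_{k}(v)\neq0$ and $\xi_{-1}\neq0$. It follows that $\sum_{\text{heavy}}(m/2-1)\leq4^{\kappa}/4-1$. Together with (\ref{mass}), this gives both bounds.
\end{proof}

Put $g_{k}=t_{k0}/t_{00}\in K_{1}$. Then $g_{0}=1$ and $g_{1}=\dots=g_{N}=0$. Put also
\[
\mu=n-N-1\geq3,\qquad h_{j}=g_{N+1+j}\quad(0\leq j\leq\mu),\qquad\Gamma=\sum_{j=0}^{\mu}h_{j}\tau^{j}.
\]
We view $\Gamma$ as an additive polynomial. It is monic, since $h_{\mu}=g_{0}$.

\begin{lemma}\label{gamma}
The following hold:
\begin{enumerate}
\item $\sum_{k}g_{k}=\Gamma(1)=1$.
\item $h_{0}\neq0$, and $\Gamma$ has no right factor of positive degree in $\F_{2}[\tau]$.
\item The $g_{k}$ do not all lie in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
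Let $\beta$ be light and $A(\beta)=\{0,(y,z)\}$. We call $(y,z)$ a light vector. The space $\Pi=yZ+zY$ has dimension $N+1$, and $\Tr$ is nonzero on it. Let $\bar{\Pi}$ be the $\Omega$-span of the sequences $(x^{2^{k}})_{k}$, $x\in\Pi$. By (\ref{cramer}), $(g_{k}(\beta))_{k}\in\bar{\Pi}$. Its conjugates $(g_{k-i}(\beta)^{2^{i}})_{k}$ lie in $\bar{\Pi}$ too. Those with $0\leq i\leq N$ form a unitriangular matrix on the coordinates $0,\dots,N$, so they span $\bar{\Pi}$. Hence $\sum g_{k}(\beta)\neq0$. On the other hand, $\wp(\sum g_{k})=0$ by Lemma \ref{sumE} and (\ref{basic}). This proves (1).

The matrix $(g_{k-i}(\beta)^{2^{i}})$ is the Dickson matrix of $\sum g_{k}(\beta)\tau^{k}$, so this map has rank $N+1$ on $\F$. Therefore the specialization of $\Gamma$ at $\beta$ has $2^{\mu}$ distinct roots, all in $\F$. In particular $h_{0}\neq0$. A right factor $\varphi\in\F_{2}[\tau]$ of $\Gamma$ also has distinct roots, all in $\F$, and it maps $1$ to $1$. By Lemma \ref{field}(2), $\varphi=1$. This proves (2).

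Before proving (3), we show that the light vectors span $A$. Suppose that they are annihilated by a linear form $\lambda\neq0$ on $A$. Then $\lambda(v)\neq0$, as the $v_{i}$ form a basis, and $\lambda(v)$ has degree $4^{\kappa}/2-1$. But, if there are $n_{2}$ heavy points, then its number of zeros is at least
\[
n_{1}+\sum_{\text{heavy}}(m/2-1)=\tfrac{1}{2}(4^{\kappa}-1+n_{1}-n_{2}).
\]
This is too many, by Lemma \ref{light}.

Now suppose that the $g_{k}$ are constant. Then $\Pi$ is independent of $\beta$, so it is the span of all the products $yz$, $(y,z)\in A$. Write $\Tr=\Theta=\sum_{j=0}^{N}\theta_{j}\tau^{j}$ on $\Pi$. Evaluation at $(g_{k})\in\bar{\Pi}$ shows that $\theta_{0}=1$. Since $(\tau+1)\Theta$ annihilates $\Pi$, Lemma \ref{field}(1) shows that some $\theta_{j}$ is not in $\F_{2}$. Let $\Pi_{0}=\{x\in\Pi:\sqrt{x}\in\Pi\}$. On $\Pi_{0}$ we have $\Theta(x)=\Theta(\sqrt{x})^{2}$, that is, $\sum_{j=1}^{N}\wp(\theta_{j})x^{2^{j}}=0$. So $\Pi_{0}$ has codimension at least $2$ in $\Pi$.

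If $z'+b^{2}y'=b$ and $(y,z)\in A(b^{2})$, then $\sqrt{yz}=yb=yz'+zy'$, so $yz\in\Pi_{0}$. By (\ref{mass}), this applies to more than half of the vectors of $A$. A two-dimensional space of linear forms on $\Pi/\Pi_{0}$ gives three nonzero bilinear forms on $Y\times Z$, say of ranks $\rho_{1},\rho_{2},\rho_{3}$. The proportion of their common zeros is $(1+\sum2^{-\rho_{i}})/4$. As it exceeds $1/2$, two of them have rank one, say $\lambda_{1}(y)\nu_{1}(z)$ and $\lambda_{2}(y)\nu_{2}(z)$.

At a light vector these products vanish, by Lemma \ref{attained}. But $\lambda_{i}(y)$ and $\nu_{i}(z)$ are not both zero there, because $\Pi=yZ+zY$. Hence $\lambda_{i}(y)+\nu_{i}(z)=1$ for $i=1,2$. So the nonzero form $\lambda_{1}+\nu_{1}+\lambda_{2}+\nu_{2}$ annihilates all the light vectors, a contradiction.
\end{proof}

\begin{lemma}\label{two}
There is a point of weight two. Consequently,
\begin{equation}\label{nondeg}
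[y_{1},y_{2},r_{1},\dots,r_{N}]\neq0\qquad\text{and}\qquad[y_{1},y_{N},r_{1},\dots,r_{N}]\neq0 .
\end{equation}
\end{lemma}

\begin{proof}
If there is a point of weight two, then there is one, $\beta$, in $\F$. At $\beta$ the kernel of $r_{1},\dots,r_{N}$ is $\bar{A}(\beta)=A(\beta)\otimes\Omega$. By Lemma \ref{field}(3), $y_{i}$ and $y_{j}$ are independent on it whenever $i-j$ is odd. As $N$ is even, (\ref{nondeg}) follows.

Suppose that the least weight of a heavy point is $w\geq3$, and put $L=N+1-w$. By (\ref{mass}) and Lemma \ref{attained},
\begin{equation}\label{heavymass}
\sum_{\text{heavy}}(m-1)\geq4^{\kappa}/2=2^{L+w}.
\end{equation}
In particular, $0$ and $\infty$ are not the only heavy points, so some $\beta_{0}\in\F^{\ast}$ has weight $w$. Formally, let $U(x)=\ker(r_{0},\dots,r_{L-1})$, a space of dimension $w+1$.

\smallskip
(i). \emph{$U(x)$ has an isotropic hyperplane $I(x)$, which contains every isotropic plane of $U(x)$.}

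Consider a determinant formed by $r_{0},\dots,r_{L-1}$, two pairs $y_{i},z_{i},y_{j},z_{j}$, and $w-3$ constant forms. It has degree $2^{L}-1$. At a point of weight $w'\geq w$ its order is at least $2^{w'-w+1}-1\geq(2^{w'}-1)/(2^{w}-1)$. By (\ref{heavymass}) it is zero. So those spaces $\langle y_{k},z_{k}\rangle\leq U(x)^{\ast}$ which have dimension two meet pairwise. They do not all lie in a $3$-space, since the forms $B_{j}(v,\cdot)=y_{j}(v)r_{j}$, $L\leq j\leq N$, are independent on $U(x)$ and vanish at $v$. Hence they contain a common form $\ell\neq 0$, and $B_{k}=\ell\wedge\ell_{k}$ on $U(x)$ for all $k$. The same independence shows that the $\ell_{k}$ span the dual of $I(x)=\ker\ell$. This proves (i).

\smallskip
(ii). \emph{There is a common divisor $d>1$ of $L$ and $n$ such that $y_{i}$ and $y_{j}$ are proportional on $I(x)$ exactly when $i\equiv j\pmod d$.}

Let $I^{+}$ be the isotropic hyperplane of $\ker(r_{1},\dots,r_{L})$. The $w$-space $U'=\ker(r_{0},\dots,r_{L})$ is not isotropic. So, by (i), $I(x)\cap U'=I^{+}\cap U'$ is a hyperplane of $U'$. Now $I(x)$ does not involve $x_{L}$, and $y_{L},z_{L}$ are dependent on it. Hence $y_{L}$ vanishes on this hyperplane, and likewise so does $y_{0}$. Thus $y_{0}$ and $y_{L}$ are dependent on $I(x)$ and on $U'$. The space $U'$ specializes at $\beta_{0}$ to $\bar{A}(\beta_{0})$, so they are proportional on $\bar{A}(\beta_{0})$. It follows that $y_{-1}$ and $y_{L}$ are independent on $\bar{A}(\beta_{0})$.

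Let $x^{0}=(\beta_{0}^{2^{j}})_{j}$. For $k=-1$ and $k=L$, Moore's determinant shows that $z_{k}+\beta_{0}^{2^{k}}y_{k}$ has kernel exactly $\bar{A}(\beta_{0})$ on $U(x^{0})$. Hence $B_{-1}$ and $B_{L}$ are independent on $U(x)$ for all $x$ in a Zariski neighbourhood of $x^{0}$. There $U(x)$ has a unique isotropic hyperplane $I(x)$, which depends regularly on $x$, and $I(x^{0})=\bar{A}(\beta_{0})$.

Take $0\neq u_{0}\in A(\beta_{0})$. For $u\in\bar{A}$ let $u^{\perp}=\bigcap_{k}\ker B_{k}(u,\cdot)$. For $u$ near $u_{0}$ no $y_{j}(u)$ vanishes. So $u^{\perp}$ is an isotropic subspace of $U(x)$ containing $u$, where $x_{j}=z_{j}(u)/y_{j}(u)$. It has dimension at least $w$ exactly when $u\in I(x)$, and then $u^{\perp}=I(x)$. Thus the irreducible hypersurface $D$ swept out by the $I(x)$ is the only component through $u_{0}$ of $\{u:\dim u^{\perp}\geq w\}$. Therefore $\sigma D=D$. So proportionality of the $y_{i}$ on the generic $I(x)$ is an equivalence relation on $\mathbb{Z}/n$ invariant under translations. It relates $0$ to $L$ but not to $1$. This proves (ii).

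\smallskip
Let $\E$ be the subfield of order $2^{d}$. Let $\tilde{Y}$ and $\tilde{Z}$ be the $\E$-spans of $Y$ and $Z$, and let $c_{Y}$ and $c_{Z}$ be the $\F_{2}$-codimensions of $Y$ and $Z$ in them.

\smallskip
(iii). \emph{We have $c_{Y}+c_{Z}=2d-1-w$, and $\tilde{Z}\cap\beta\tilde{Y}$ has $\E$-dimension one for each light $\beta$. Up to interchanging $Y$ and $Z$, there is an $\E$-linear map $\lambda:\tilde{Y}\to\E$ with $\lambda(Y)=\F_{2}$.}

Put $\pi_{c}(u)=(y_{k}(u),z_{k}(u))_{k\equiv c\pmod d}$. By (ii), $\pi_{c}I(x)$ is $1$-dimensional. If $j\not\equiv c$, then $I(x)\cap\ker y_{j}$ has the same image. This subspace is isotropic of dimension at least two, and $z_{j}$ vanishes on it. By (i), it stays in $I(x)$ when $x_{j}$ varies. So $\pi_{c}I(x)$ depends on only $L/d$ variables, and $\dim\pi_{c}D\leq L/d+1$.

At a light point the forms $r_{0},r_{d},\dots,r_{L},y_{0}$ are independent. So $\dim\pi_{c}\bar{A}\geq L/d+2$ for $c=0$, and hence for all $c$. As $D$ is a hypersurface, equality holds and $D$ is a union of cosets of $\ker\pi_{c}$. Since $\pi_{0}\bar{A}=(\tilde{Y}\times\tilde{Z})\otimes_{\E}\Omega$, the first two assertions follow.

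The sum of the spaces $\ker\pi_{c}$ lies in $D$, so it is proper. It is $\sigma$-invariant and splits into a $Y$-part and a $Z$-part. So it is annihilated by a nonzero $\F_{2}$-linear form $\lambda$ on $Y$ or on $Z$, say on $Y$. Then $\lambda$ is a combination of the $y_{k}$ with $d\mid k$. This proves (iii).

\smallskip
(iv). \emph{The final contradiction.}

By (iii), $c_{Y}\geq d-1>c_{Z}$. Also $c_{Y}\equiv c_{Z}\pmod d$. Hence $c_{Y}\geq c_{Z}+d$, and so $c_{Z}\leq d/2-2$.

Let $\beta=b^{2}$ be light, with light vector $(y,z)$. If $\lambda(y)=0$, then the $t\in\E$ with $(ty,tz)\in A$ form a space of dimension at least $d-(c_{Y}-d+1)-c_{Z}=w$, which is absurd. So $\lambda(y)=1$. The space $S=\{s\in\E:s^{2}z\in Z\}$ has dimension at least $d/2+2$. For $0\neq s\in S$, every vector of $A(s^{2}\beta)$ has the form $t(y,s^{2}z)$ with $t\in\E$, and $t=\lambda(ty)\in\F_{2}$. So $s^{2}\beta$ is light.

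By Lemma \ref{attained}, $sb=z_{(s)}+s^{2}\beta y_{(s)}$ for some $(y_{(s)},z_{(s)})\in A$, and we may take $\lambda(y_{(s)})=0$. Then $\beta(sy_{(s)}+y_{(1)})\in\tilde{Z}$. So $sy_{(s)}+y_{(1)}\in\E y\cap\ker\lambda=0$. Thus $y_{(1)}/s\in Y$ for all nonzero $s\in S$.

These inverses $1/s$ span $\E$ over $\F_{2}$. Otherwise a nontrivial additive character $\psi$ of $\E$ would satisfy $\sum_{0\neq s\in S}\psi(1/s)=|S|-1$. But this sum is an average of Kloosterman sums, so it is at most $2^{d/2+1}$ by Weil's bound \cite[Theorem 5.45]{LN}.

Hence $y_{(1)}$ lies in the largest $\E$-subspace of $Y$. This subspace has index at least $4$ in $Y$, since $c_{Y}\geq d$. Each element of $Y$ occurs in $2^{\kappa}$ solutions, so $n_{1}\leq4^{\kappa}/4$. This contradicts Lemma \ref{light}.
\end{proof}

For $s=1,2,3$ let $U_{s}=\ker(r_{s},\dots,r_{N})$. This space is defined over $K_{s}$ and has basis $v_{0},\dots,v_{s}$. The forms $B_{0},\dots,B_{s-1}$ are independent on it, since $B_{j}(v,\cdot)=y_{j}(v)r_{j}$.

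\begin{lemma}\label{wronski}
On $U_{2}$ every $B_{k}$ is a linear combination of $B_{0}$ and $B_{1}$.
\end{lemma}

\begin{proof}
The Wronskian $E_{k}E_{l}'+E_{l}E_{k}'$ is a form of degree $2\cdot4^{\kappa}-6$ with zero derivative. By Lemmas \ref{attained} and \ref{orders}, it vanishes at each light point, and hence to order at least $2$. At a heavy point its order is at least $3(m-2)\geq2(m-1)$, by (\ref{basic}). By (\ref{mass}) it has at least $2(4^{\kappa}-1)$ zeros, so it is zero.

Put $\eta_{i}=y_{i}(v)$, so that $\eta_{0}\in K_{1}$. We have $E_{k}'=\eta_{0}^{2}\wp(g_{k})$, and this is nonzero for some $k$ by Lemma \ref{gamma}(3). Hence there is $G\in K$ such that
\begin{equation}\label{prop}
E_{k}=\wp(g_{k})G\quad\text{for all }k,\qquad G'=\eta_{0}^{2}.
\end{equation}

On $U_{1}$ we have $B_{k}=g_{k}B_{0}$. So there are linear forms $p_{kj}$ on $U_{1}$, defined over $K_{1}$, with $(B_{k}+g_{k}B_{0})(u,\cdot)=\sum_{j=1}^{N}p_{kj}(u)r_{j}$ for $u\in U_{1}$. The quadratic form
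\[
H_{k}=\omega_{k}+g_{k}^{2}\omega_{0}+\sum_{j=1}^{N}a^{2^{j}}p_{kj}^{2}
\]
on $U_{1}$ has polar form $\wp(g_{k})B_{0}$. By (\ref{cramer}) and its image under $\sigma$,
\[
H_{k}(v)=E_{k},\qquad H_{k}(v_{1})=E_{k-1}^{2}+g_{k}^{2}E_{-1}^{2}=G^{2}\Phi_{k},
\]
where $\Phi_{k}=\wp(g_{k-1})^{2}+g_{k}^{2}\wp(g_{-1})^{2}\in K_{2}$.

Define $u\in U_{1}$ by $\varphi(u)=[\varphi,y_{1},z_{1},r_{2},\dots,r_{N}]$. This vector is defined over $K_{2}$. Evaluating $r_{0}$ and $r_{N+1}$ shows that $Mu=\eta_{0}^{2}v+\eta_{1}v_{1}$. As $B_{0}(v,v_{1})=\eta_{0}M$, we get
\[
H_{k}(u)=\alpha\,\wp(g_{k})+\gamma^{2}\Phi_{k},\qquad\alpha=\frac{\eta_{0}^{3}(\eta_{0}G+\eta_{1}M)}{M^{2}},\qquad\gamma=\frac{\eta_{1}G}{M}.
\]
Since $H_{k}(u)\in K_{1}$, also $\alpha\in K_{1}$. This means that $(\eta_{1}M)'=\eta_{0}^{3}$, and hence $\gamma'=\alpha/\eta_{0}$. On the other hand, the definition of $H_{k}$ gives $\partial_{1}H_{k}(u)=p_{k1}(u)^{2}$.

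On $U_{2}$ we have $(B_{k}+g_{k}B_{0})(u,\cdot)=p_{k1}(u)r_{1}$. Apply $\partial_{1}$ to this identity, using a basis of $U_{2}$ over $K_{2}$, and evaluate the result at $v_{1}$. We obtain $p_{k1}(u)=\eta_{0}\partial_{1}g_{k}$. Therefore
\begin{equation}\label{key}
\eta_{0}^{2}(\partial_{1}g_{k})^{2}=\partial_{1}\big(\alpha\,\wp(g_{k})\big)+(\alpha/\eta_{0})^{2}\Phi_{k}.
\end{equation}
Summing over $k$ and using Lemma \ref{gamma}(1), we get $\alpha\,\wp(g_{-1})=0$. If $g_{-1}\in\F_{2}$, apply (\ref{key}) to some $k$ with $g_{k}\in\F_{2}$ and $g_{k-1}\notin\F_{2}$. In either case $\alpha=0$, and so $p_{k1}(u)=0$ for all $k$.

Thus $u$ lies in the radical of $B_{k}+g_{k}B_{0}$ on the $3$-space $U_{2}$. It also spans the radical of $B_{1}$. So the former form is a multiple of the latter.
\end{proof}

\begin{lemma}\label{regulus}
On $U_{3}$ every $B_{k}$ is a linear combination of $B_{0}$, $B_{1}$ and $B_{2}$.
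\end{lemma}

\begin{proof}
Suppose not. Then the common kernel $\mathcal{K}$ of the $B_{k}$ in $\bigwedge^{2}U_{3}$ has dimension at most two. It is defined over $K_{3}$. By Lemma \ref{wronski}, $U_{2}$ contains an isotropic plane $J$ defined over $K_{2}$. The plane $\sigma J\leq U_{3}$ is isotropic and defined over $K_{3}$.

We claim that $J$ contains a vector $p\neq0$, defined over $K_{3}$, at which $y_{N+1}$ and $z_{N+1}$ vanish. These two forms are dependent on $J$, so this is clear if $J$ is defined over $K_{3}$. Otherwise $\mathcal{K}$ is spanned by $\bigwedge^{2}J$ and $\bigwedge^{2}\sigma J$. A binary quadratic form over $K_{3}$ having both a rational and an irrational zero vanishes identically. So $\mathcal{K}$ lies on the Klein quadric. It is therefore a pencil of planes, whose common vector $p$ can be taken over $K_{3}$. As $p\in\sigma J$, we have $r_{N+1}(p)=0$. But $r_{N+1}$ is nonzero on $J$, because $\sigma U_{1}$ is not isotropic. The claim follows.

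Since $r_{2}(p)=0$ and $a^{4}\notin K_{3}$, also $y_{2}(p)=z_{2}(p)=0$. Hence
\[
0=[y_{2},z_{2},y_{N+1},z_{N+1},r_{3},\dots,r_{N}]=[y_{1},y_{N},r_{1},\dots,r_{N}]^{2},
\]
contrary to (\ref{nondeg}).
\end{proof}

\begin{lemma}\label{rec}
Put $h_{j}=0$ for $j\notin[0,\mu]$. There are $C_{i},D_{i},c_{i}\in K$ such that, for all integers $j$,
\begin{gather}
\wp(h_{j-2})^{4}+D_{2}h_{j-1}^{4}+D_{1}h_{j-1}^{2}+C_{2}h_{j}^{2}+C_{1}h_{j}=0,\label{R1}\\
h_{j+1}h_{j-1}^{4}=h_{j}^{2}\big(c_{1}h_{j+1}+c_{2}h_{j}^{2}+c_{3}h_{j-1}^{4}\big).\label{R2}
\end{gather}
\end{lemma}

\begin{proof}
As $g_{1}=\dots=g_{N}=0$ and $N\geq2$, it suffices to prove these recurrences for $(g_{k})$. By Lemma \ref{regulus}, $B_{k}=\sum_{i=0}^{2}\theta_{ki}B_{i}$ on $U_{3}$, with $\theta_{ki}\in K_{3}$. Let $P_{ij}$ be the sequence $(B_{k}(v_{i},v_{j}))_{k}$. Then $P_{01}$, $P_{12}$ and $P_{23}$ are nonzero multiples of $(g_{k})$, $(g_{k-1}^{2})$ and $(g_{k-2}^{4})$. Hence
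\begin{equation}\label{theta}
\theta_{k0}=g_{k},\qquad\theta_{k1}=g_{k-1}^{2}+g_{-1}^{2}\theta_{k0},\qquad\theta_{k2}=g_{k-2}^{4}+g_{-2}^{4}\theta_{k0}+g_{-1}^{4}\theta_{k1}.
\end{equation}

For $u\in U_{3}$ write $(B_{k}+\sum_{i}\theta_{ki}B_{i})(u,\cdot)=\sum_{j=3}^{N}f_{kj}(u)r_{j}$. The quadratic form $\omega_{k}+\sum_{i}\theta_{ki}\omega_{i}+\sum_{j}a^{2^{j}}f_{kj}^{2}$ on $U_{3}$ is defined over $K_{3}$ and has zero polar form. So it is the square of a linear form $\ell_{k}$ defined over $K_{2}$. By (\ref{cramer}) and (\ref{prop}),
\[
\wp(\theta_{k0})G=E_{k}=\sum_{i=0}^{2}\wp(\theta_{ki})\omega_{i}(v)+\ell_{k}(v)^{2}.
\]
The elements $\ell(v)^{2}$, with $\ell$ a linear form over $K_{2}$, make up a $K_{3}$-subspace $\mathcal{S}$ of $K$. We claim that $\omega_{2}(v)\notin\mathcal{S}$. Otherwise some form $a^{2}y_{2}+\ell$ annihilates $v$. Being defined over $K_{1}$, it annihilates the derivative $v'$ too. Since $r_{0}(v')=y_{0}(v)\neq0$, the vectors $v$ and $v'$ span $U_{1}$. So the form annihilates the vector $u$ of the proof of Lemma \ref{wronski}. As $u$ is defined over $K_{2}$, this gives $y_{2}(u)=0$, contrary to (\ref{nondeg}).

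Now apply a $K_{3}$-linear form on $K$ which is $0$ on $\mathcal{S}$ and $1$ at $\omega_{2}(v)$. It expresses $\wp(\theta_{k2})$ as a combination of $\wp(\theta_{k0})$ and $\wp(\theta_{k1})$ with coefficients independent of $k$. By (\ref{theta}), this is (\ref{R1}).

By Lemma \ref{wronski}, $P_{02}=\alpha P_{01}+\gamma P_{12}$ for some $\alpha,\gamma\in K$. Applying $\sigma$ gives $P_{13}=\alpha^{2}P_{12}+\gamma^{2}P_{23}$. The coordinates $k=1$ and $k=N+1$ show that
\[
\gamma=y_{1}(v)/y_{1}(v_{1}),\qquad\alpha=\big(y_{N}(v_{1})/y_{N}(v)\big)^{2}.
\]
So $\alpha\gamma^{2}\neq1$ by (\ref{nondeg}). By Lemma \ref{regulus}, $P_{03}$ is a combination of $P_{01}$, $P_{12}$ and $P_{23}$. Each $B_{k}$ has rank two, so $P_{01}P_{23}+P_{02}P_{13}+P_{03}P_{12}=0$ termwise. Hence $(1+\alpha\gamma^{2})P_{01}P_{23}$ is the product of $P_{12}$ and such a combination. This is (\ref{R2}).
\end{proof}

\begin{lemma}\label{none}
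There are no subspaces $Y$ and $Z$ as in Theorem \ref{pair}.
\end{lemma}

\begin{proof}
We show that Lemmas \ref{gamma} and \ref{rec} are incompatible.

\smallskip
(i). \emph{$h_{j}\neq0$ for $0\leq j\leq\mu$.}

The finitely supported solutions of (\ref{R1}) are closed under sums and shifts, and the last nonzero term of such a solution is $1$. By the division algorithm, each is a sum of shifts of a shortest nonzero one. By Lemma \ref{gamma}(2), $(h_{j})$ is itself a shortest one. If $h_{j}=0$ with $0<j<\mu$, then (\ref{R2}) gives two consecutive zeros. The terms to their right form a shorter solution, a contradiction.

\smallskip
By Lemma \ref{gamma}(3), there is a largest $s$ such that all the $h_{j}$ lie in $K_{s}$. Put $u=h_{\mu-1}$.

\smallskip
(ii). \emph{$u\notin\F_{2}$, and a nonzero $h_{j}$ which is a square in $K_{s}$ equals $1$.}

The equations (\ref{R1}) are linear in the $C_{i}$ and $D_{i}$, so we may take these in $K_{s}$. Summing (\ref{R1}) over all $j$, and taking $j=\mu+1$ and $j=0$, we get
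\[
C_{1}+C_{2}=D_{1}+D_{2}=\wp(u)^{4},\qquad C_{1}=C_{2}h_{0}.
\]
If $u\in\F_{2}$, then (\ref{R1}) gives $\wp(h_{j})=0$ for all $j$ by downward induction, which is false. So $u\notin\F_{2}$ and $C_{1}\neq0$. Applying $\partial_{s}$ to (\ref{R1}) yields
\[
C_{1}\partial_{s}h_{j}=(\partial_{s}C_{1})\wp(h_{j})+(\partial_{s}D_{1})\wp(h_{j-1})^{2}.
\]
The case $j=\mu$ shows that $\partial_{s}D_{1}=0$. Then $\partial_{s}C_{1}\neq0$ by the choice of $s$, and (ii) follows.

\smallskip
Put $e_{j}=h_{j}/h_{j-1}^{2}$ for $0\leq j\leq\mu+1$. So $e_{0}=\infty$, $e_{\mu}=u^{-2}$ and $e_{\mu+1}=0$. With $\nu=c_{2}+c_{1}c_{3}$, equation (\ref{R2}) reads
\begin{equation}\label{mob}
(e_{j+1}+c_{3})(e_{j}^{-2}+c_{1})=\nu\qquad(0\leq j\leq\mu).
\end{equation}

\smallskip
(iii). \emph{$\nu\neq0$.}

Suppose that $\nu=0$. The cases $j=0,1$ show that $c_{3}\neq0$. Then $j=\mu$ gives $c_{1}=e_{\mu}^{-2}$, and $j=0$ gives $c_{3}=e_{1}$. So for each $j$ either $e_{j+1}=e_{1}$ or $e_{j}=e_{\mu}$. By induction this forces $e_{1}=e_{\mu}$. Hence, for each $j\in[0,\mu]$, one of $e_{j}$ and $e_{j+1}$ equals $u^{-2}$. If $e_{i}=u^{-2}$, then $h_{i}=(h_{i-1}/u)^{2}$, so $(h_{i-1},h_{i})=(u,1)$ by (ii). Thus $(h_{0},\dots,h_{\mu})=(u,1,\dots,u,1)$. Its sum is $0$ or $u+1$, contrary to Lemma \ref{gamma}(1).

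\smallskip
(iv). \emph{The final contradiction.}

By (\ref{mob}) and (iii), $e_{j+1}$ is the image of $e_{j}^{2}$ under a fixed element of $PGL_{2}(K)$. By Lang's theorem \cite{La}, there is a M\"{o}bius map $\Psi(e)=(\alpha_{1}e+\alpha_{2})/(\alpha_{3}e+\alpha_{4})$ over an algebraic closure $\bar{K}$ of $K$ such that $\Psi(e_{j+1})=\Psi(e_{j})^{2}$. Put $x=\Psi(\infty)$. Then $x^{2^{j}}=\Psi(e_{j})\neq x$ for $1\leq j\leq\mu$. So $x\neq\infty$, and $1,x,\dots,x^{\mu-1}$ are independent over $\F_{2}$. The equations $\Psi(e_{j})=x^{2^{j}}$, $0\leq j\leq\mu+1$, say that
\[
(\alpha_{3}+\alpha_{4}\tau)\Gamma(xX)=(\alpha_{1}+\alpha_{2}\tau)\Gamma(X).
\]
Let $R$ be the $\mu$-dimensional space of the roots of $\Gamma$ in $\bar{K}$. Both $R$ and $xR$ are annihilated by $(\alpha_{3}+\alpha_{4}\tau)\Gamma$, so $\dim(R+xR)\leq\mu+1$. Hence $\bigcap_{i=0}^{\mu-1}x^{-i}R$ contains some $y\neq0$. Let $\mathcal{F}$ be the set of polynomials over $\F_{2}$ of degree less than $\mu$. Then $R=\{yf(x):f\in\mathcal{F}\}$, and
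\begin{equation}\label{product}
\prod_{f\in\mathcal{F}}\big(1+yf(x)\big)=\Gamma(1)=1 .
\end{equation}
If $x\in\Omega$, then $y\in\Omega$ by (\ref{product}), contrary to Lemma \ref{gamma}(3). So $x$ is transcendental over $\F_{2}$.

Finally, (\ref{R1}) is the identity
\[
(\tau^{3}+D_{2}\tau^{2}+C_{2}\tau)\Gamma=(\tau^{2}+D_{1}\tau+C_{1})\Gamma\tau .
\]
This additive polynomial has at most $2^{\mu+2}$ roots, and it annihilates both $R$ and $\sqrt{R}$. As $\mu\geq3$, these two spaces meet nontrivially. So $y=f_{1}(x)/f_{2}(x)^{2}$ for some nonzero $f_{1},f_{2}\in\mathcal{F}$.

Let $\pi\in\F_{2}[x]$ be irreducible of degree $\mu$. Then $y$ is a unit at $\pi$, and $\mathcal{F}$ represents all the residues modulo $\pi$. So no factor in (\ref{product}) has a pole at $\pi$, while one of them vanishes there. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{form}]
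Theorem \ref{form} follows from Theorem \ref{pair} and Lemma \ref{none}. The first assertion of Theorem \ref{main} then follows from Lemma \ref{plane}.

A flag-transitive affine plane is a translation plane by \cite{Wa}, so its order is a prime power $p^{n}$. It is Desarguesian if $n=1$ or $p^{n}=8$. Hence (1) or (2) holds for a non-Desarguesian one. Conversely, such planes exist in case (1) by \cite{BE,Su}, and in case (2) by \cite{Ka,KW}.
\end{proof}

\end{document}
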